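\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title{Beyond the Ample Cone: Integral Models and Torsion Growth for $U(2)$ Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract} Let $\cX$ be the smooth integral model at $p$ of a compact $U(2)$ Shimura variety. Every automorphic line bundle of positive weight is ample on the generic fiber, but only a smaller cone of weights is ample on $\cX$. We describe what happens at all the other positive weights. The ring of integral automorphic forms along any positive ray is finitely generated. The positive orthant is tiled by the alcoves of an affine Weyl group, and each alcove is the ample cone of its own integral model. The higher coherent cohomology of $\cX$ has exponentially growing torsion exactly outside the nef cone, and we give a closed formula for the leading term of its Euler characteristic.

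\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation}: Ampleness criteria on Shimura varieties are used to make coherent cohomology vanish, and so to control integral automorphic forms. For $U(2)$ Shimura varieties, Yang \cite{Yang} determined the ample cone in characteristic $p$, as conjectured by Tian and Xiao \cite{TX}. When two noncompact places lie over the same prime, this cone is smaller than the one in characteristic $0$. At the remaining positive weights there are plenty of automorphic forms, but the criterion gives no information about them. We ask whether they form a finitely generated ring over the integers, which integral model they define, and how much cohomology survives.

\medskip
\noindent\textbf{Setting}: Let $E/F$ be a CM extension in which $p$ is unramified, and assume that all primes of $F$ above $p$ split in $E$. Put $k=\overline{\mathbb F}_p$ and $W=W(k)$, with Frobenius $\sigma$. Let $\cX/W$ be the $U(2)$ Shimura variety of \cite[\S2]{Yang}, of any signature, with level hyperspecial at $p$ and sufficiently small away from $p$. \emph{We assume that $\cX$ is projective.} Write $X=\cX\otimes k$.

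Let $\Sigma$ be the set of real places of signature $(1,1)$, and let $d=\#\Sigma=\dim X\ge1$. For $\tau\in\Sigma$, let $n_\tau\ge1$ be minimal with $\tau^+:=\sigma^{-n_\tau}\tau\in\Sigma$. We have the Hodge line bundles $\omega_\tau$ and their products $\omega^t=\bigotimes_{\tau\in\Sigma}\omega_\tau^{t_\tau}$. Let $v>0$ be the intersection number $\prod_{\tau\in\Sigma}[\omega_\tau]$ on $X$. By \cite{Yang}, $\omega^t$ is ample on $X$ exactly when
\begin{equation}\label{cone}
p^{n_\tau}t_\tau>t_{\tau^+}\qquad\text{for all }\tau\in\Sigma .
\end{equation}

\begin{theorem}\label{A}
For every $t\in\ZZ_{>0}^\Sigma$, the $W$-algebra $R(t)=\bigoplus_{n\ge0}H^0(\cX,\omega^{nt})$ is finitely generated.
\end{theorem}

A \emph{wall} is a hyperplane $t_{\sigma^{-m}\tau}=p^mt_\tau$, where $m\ge1$ and $\tau,\sigma^{-m}\tau\in\Sigma$. An \emph{alcove} is a connected component of the complement of the walls in $\mathbb R_{>0}^\Sigma$. The cone (\ref{cone}) is one alcove. There are infinitely many as soon as two places of $\Sigma$ lie over the same prime.

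\begin{theorem}\label{B}
Let $\mathfrak a$ be an alcove. The schemes $\Proj R(t)$, for integral $t\in\mathfrak a$, are all equal to one normal projective model $\cX_{\mathfrak a}$ of the generic fiber of $\cX$. Moreover:
\begin{enumerate}
\item $\cX_{\mathfrak a}$ is isomorphic to $\cX$ in codimension one, and each $\omega_\tau$ extends to a $\QQ$-line bundle on it. For $t\in\QQ^\Sigma$, the class $\omega^t$ is ample on $\cX_{\mathfrak a}$ if and only if $t\in\mathfrak a$.
\item The special fiber of $\cX_{\mathfrak a}$ has the same perfection as $X$.
\end{enumerate}
\end{theorem}

For $t$ positive and $n$ large, the groups $H^q(\cX,\omega^{nt})$ with $q\ge1$ have finite length over $W$. Write $x_+=\max(x,0)$.

\begin{theorem}\label{C}
For every $t\in\ZZ_{>0}^\Sigma$,
\[
\sum_{q\ge1}(-1)^{q+1}\len H^q(\cX,\omega^{nt})=c(t)\,n^{d+1}+O(n^d),
\]
where
\begin{equation}\label{formula}
c(t)=\frac v6\Big(\prod_{\tau\in\Sigma}t_\tau\Big)
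\sum_{\substack{\tau\in\Sigma,\ m\ge1\\ \sigma^{-m}\tau\in\Sigma}}
\frac{(t_{\sigma^{-m}\tau}-p^mt_\tau)_+^3}{p^{2m}\,t_\tau\,t_{\sigma^{-m}\tau}} .
\end{equation}
\end{theorem}

The sum has one positive term for each wall that strictly separates $t$ from the cone (\ref{cone}).

\begin{corollary}\label{D}
Let $t\in\ZZ_{>0}^\Sigma$.
\begin{enumerate}
\item If $\omega^t$ is nef on $X$, the higher cohomology of $\omega^{nt}$ on $\cX$ has length $O(n^d)$. Otherwise there is $\epsilon>0$ such that, for all large $n$, it has length at least $\epsilon n^{d+1}$ and contains a class of order at least $p^{\epsilon n}$.
\item Suppose that $F$ is quadratic, $p$ is inert in $F$, and $d=2$. Then
\[
\len H^1(\cX,\omega^{nt})=\frac{v\,n^3}{6}\sum_{m\ge1\text{ odd}}\frac{(t_2-p^mt_1)_+^3+(t_1-p^mt_2)_+^3}{p^{2m}}+O(n^2).
\]
\end{enumerate}
\end{corollary}

\noindent\textbf{Remark} (\emph{about the history})
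\begin{enumerate}
\item The criterion (\ref{cone}) is due to Andreatta--Goren \cite{AG} for Hilbert modular surfaces. Tian--Xiao \cite{TX} proved its necessity in general and Yang \cite{Yang} its sufficiency. We use it as an input. Yang \cite{Yang2} has since treated unitary groups of higher rank. These criteria, and vanishing theorems such as \cite{LS,Alex}, identify weights at which the smooth model behaves well. Our subject is the weights at which it does not.
\item Exponential growth of torsion in the weight is known for the Betti cohomology of arithmetic hyperbolic $3$-manifolds, by Marshall--M\"uller \cite{MM}; see Bergeron--Venkatesh \cite{BV} for the level aspect. Those results use analytic torsion and count all primes together. Theorem \ref{C} concerns a single prime and is proved by intersection theory.
\item Three ideas are borrowed. Changing the order of the legs is standard for iterated shtukas over function fields \cite{Var}. Modifying the Hodge bundle on a perfectoid cover and descending to finite level is due to Scholze \cite{Sch} and Pilloni--Stroh \cite{PS}. Reflections relating integral models appear in the elementary modifications of families of K3 surfaces \cite{BR}.
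\end{enumerate}

\noindent\textbf{Remark} (\emph{on the result})
\begin{enumerate}
\item The torsion in $H^1(\cX,\omega^{nt})$ is the obstruction to lifting automorphic forms modulo powers of $p$. For surfaces, Corollary \ref{D} gives its exact asymptotic size.
\item For $d\ge3$ we determine only the alternating sum of the lengths, not each length. We do not treat weights of mixed sign or noncompact Shimura varieties.
\end{enumerate}

\noindent\textbf{Strategy of the proof}:
\begin{enumerate}
\item (\emph{Chains with legs}) Over a perfectoid ring, the prismatic Dieudonn\'e module unrolls into an infinite periodic chain of rank two modules. Its steps are supported on distinct divisors, the legs, which all collide modulo $p$.
\item (\emph{Exchanging legs}) After a blow-up, two adjacent legs can be exchanged. This changes the integral structure of two Hodge bundles. The reduction of the new chain is again the chain of a point of $X$, so the new line bundles can be tested against (\ref{cone}) with a reflected weight.
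\item (\emph{Sorting}) Finitely many exchanges move any positive weight into the nef cone. They do not change the integral sections, which gives Theorems \ref{A} and \ref{B}. Each exchange changes the top self-intersection by an explicit amount, which gives Theorem \ref{C}.
\end{enumerate}

\noindent\textbf{Generalizations}: Legs can be reordered for other groups too, so one may ask for similar tilings for other Shimura varieties. Our exchange lemma and our intersection computation both use rank two.

\medskip
\noindent\textbf{Outline}: Section \ref{S2} treats the combinatorics of weights and semiampleness on $X$. Section \ref{S3} constructs the exchanges. Section \ref{S4} proves Theorems \ref{A} and \ref{B}, and Section \ref{S5} proves Theorem \ref{C} and Corollary \ref{D}.

\section{Unitary Shimura Varieties}\label{S2}

\subsection{Notations}

\begin{itemize}
\item For each prime $\mathfrak p\mid p$ of $F$, fix a prime $\mathfrak q$ of $E$ above it. This lifts each place $\tau$ to an embedding $\tilde\tau:\cO_E\to W$. We let $\omega_\tau$ be the $\tilde\tau$-part of the sheaf of invariant differentials of the universal abelian scheme. It has rank $1$ for $\tau\in\Sigma$, and rank $0$ or $2$ otherwise. Classes of line bundles are written additively when convenient.
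\item For each $\mathfrak p$, fix a place $\tau_0$ over it and put $\tau_j=\sigma^{-j}\tau_0$ for $j\in\ZZ$. Let $I_{\mathfrak p}=\{j:\tau_j\in\Sigma\}$ and $I=\bigsqcup_{\mathfrak p}I_{\mathfrak p}$. We treat elements of $I$ as integers, and compare them only inside one $I_{\mathfrak p}$. The successor of $i$ in $I_{\mathfrak p}$ is $i^+$. The letter $f$ denotes the inertia degree of $\mathfrak p$, and a \emph{translate} is a translate by a multiple of $f$.
\item Over $\mathbb C$, the Chern form of $\omega_\tau$ is the pullback of a positive form on the $\tau$-th half-plane. So positive weights are ample on the generic fiber, and on either fiber
\begin{equation}\label{volume}
(\omega^t)^d=d!\,v\prod_{\tau\in\Sigma}t_\tau .
\end{equation}
The same formula holds on each connected component, with its own positive $v$.
\end{itemize}

\subsection{Weights and alcoves}\label{weights}

To a weight $t$ we attach the sequence
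\[
u_i=p^{-i}t_{\tau_i}\qquad(i\in I),
\]
so that $u_{i+f}=p^{-f}u_i$. Condition (\ref{cone}) says that $u$ is strictly decreasing on each $I_{\mathfrak p}$. Hence $\omega^t$ is nef on $X$ exactly when $u$ is non-increasing. The walls are the hyperplanes $u_a=u_b$.

If $\tau_i\ne\tau_{i^+}$, let $s_i$ be the permutation of $I$ that exchanges $i$ with $i^+$, and likewise all translates of this pair. These permutations generate a product of affine symmetric groups. For $w$ in this group, let $t^w$ be the weight with sequence $(u_{w(i)})_{i\in I}$. The map $t\mapsto t^w$ is linear, preserves positivity, and preserves $\prod t_\tau$.

Let $t$ be positive. An \emph{inversion} is a pair $a<b$ with $u_a<u_b$, taken up to translation. There are finitely many. Start with $w_0=1$. As long as some $i$ satisfies $u_{w_\nu(i)}<u_{w_\nu(i^+)}$, put $i_\nu=i$ and $w_{\nu+1}=w_\nu s_i$. Each step puts one inversion, namely $(w_\nu(i),w_\nu(i^+))$, in the right order, and affects no other pair. So we obtain a finite \emph{sorting sequence}
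\[
1=w_0,\ w_1,\ \dots,\ w_r=w
\]
that uses each inversion exactly once, and $t^w$ is nef. The order of the $u_i$ is constant on an alcove $\mathfrak a$. So one sorting sequence serves all $t\in\mathfrak a$, and
\begin{equation}\label{alcove}
\mathfrak a=\{t: t^w\text{ satisfies (\ref{cone})}\}.
\end{equation}

\subsection{Semiampleness on the special fiber}

We recall from \cite[\S\S2.5, 3.1, 3.3]{Yang} the following facts. The Goren--Oort divisor $X_\tau$ is the zero locus of a section of class $h_\tau=p^{n_\tau}\omega_{\tau^+}-\omega_\tau$. If $\tau^+\ne\tau$, there is a $\mathbb P^1$-bundle $\pi:X_\tau\to X'$, where $X'$ is the special fiber of a $U(2)$ Shimura variety with $\Sigma'=\Sigma\setminus\{\tau,\tau^+\}$. On $X_\tau$:
\begin{itemize}
\item the $\omega_{\tau'}$ with $\tau'\in\Sigma'$ are the pullbacks of the corresponding bundles on $X'$;
\item $\omega_\tau+p^{n_\tau}\omega_{\tau^+}=0$ in $\Pic(X_\tau)_\QQ$;
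\item $\omega_{\tau^+}$ has degree $-1$ on the fibers of $\pi$.
\end{itemize}

For a nef line bundle $L$, let $\mathbb E(L)$ be the closure of the union of the integral subschemes on which $L$ is not (relatively) big, with its reduced structure. We use three results.
\begin{itemize}
\item[(K1)] On a projective $k$-scheme, a nef $L$ is semiample if $L|_{\mathbb E(L)}$ is \cite[Theorem 0.2]{Keel}.
\item[(K2)] Let a projective $k$-scheme be a union of closed subsets $Z_1,Z_2$, on each of which $L$ is semiample. Suppose that each fiber of the contraction of $Z_2$ defined by $L$ meets $Z_1$ in a connected or empty set. Then $L$ is semiample \cite[Corollary 2.12]{Keel}.
\item[(W)] On a projective scheme over an excellent base, a relatively nef $L$ is relatively semiample if its restrictions to $\mathbb E(L)$ and to the characteristic $0$ fiber are \cite[Theorem 1.2]{Wit}.
\end{itemize}

\begin{lemma}\label{semiample}
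If $t\in\QQ_{>0}^\Sigma$ and $L=\omega^t$ is nef on $X$, then $L$ is semiample on $X$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all signatures at once; the case $d=0$ is trivial. Let $J$ be the set of $\tau_i$ with $u_i=u_{i^+}$. Since $u_{i+f}<u_i$, the set $J$ contains no full cycle of $\tau\mapsto\tau^+$. So it is a disjoint union of maximal strings $S=\{\tau_{j_1},\dots,\tau_{j_e}\}$ with $j_{l+1}=j_l^+$. Put
\[
D_S=\sum_{l=1}^e l(e+1-l)\,p^{j_l}h_{\tau_{j_l}},\qquad X^S=\bigcup_{\tau\in S}X_\tau .
\]
The sequence of $-D_S$ is strictly decreasing along $j_1,\dots,j_{e+1}$, and vanishes away from the translates of these indices. Hence, for small $\epsilon>0$, each $L-\epsilon D_S$ is nef and $L-\epsilon\sum_SD_S$ is ample. This has two consequences:
\begin{enumerate}
\item[(i)] $\mathbb E(L)\subseteq\bigcup_SX^S$;
\item[(ii)] a curve of $L$-degree zero has $D_S$-degree at most zero, so it is contained in $X^S$ or disjoint from it.
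\end{enumerate}
By (K1) it suffices to prove semiampleness on $\bigcup_{\tau\in J}X_\tau$.

For $\tau\in J$ we have $L|_{X_\tau}=\pi^*L'$, where $L'$ has weights $(t_{\tau'})_{\tau'\in\Sigma'}$. Its sequence is a subsequence of $u$, so $L'$ is nef, and it is semiample by induction.

We now adjoin the divisors $X_\tau$ one at a time, string by string, running through each string backwards. Let $Z_1$ be the union obtained so far and $Z_2=X_\tau$ the next divisor. A fiber of the contraction of $Z_2$ has the form $T=\pi^{-1}(T')$ with $T'$ connected. By (ii), $T$ is contained in or disjoint from $X^S$ for each completed string $S$. If $T\subseteq Z_1$ there is nothing to check, so we need only consider the string of $\tau$.

If $\tau$ is the first element of its string to be adjoined, then $T\cap Z_1$ is empty. Otherwise $X_{\tau^+}\subseteq Z_1$. On the fibers of $\pi$, the class $h_{\tau^+}$ has degree $1$, and the other divisors already adjoined have degree $0$. So $Z_1$ meets each fiber of $\pi$ in one point or contains it. Thus $T\cap Z_1\to T'$ is proper and surjective with connected fibers, and $T\cap Z_1$ is connected. Now apply (K2).
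\end{proof}

\section{Exchanging the Legs}\label{S3}

\subsection{Chains}

Let $C$ be a completed algebraic closure of $W[1/p]$, and choose $\varpi=(p,p^{1/p},\dots)\in\cO_C^\flat$. Let $B$ be either a $p$-torsion-free perfectoid $\cO_C$-algebra or a perfect $k$-algebra. Put $\bA=W(B^\flat)$, with Frobenius automorphism $\varphi$. The kernel of $\theta:\bA\to B$ is generated by $\xi=p-[\varpi]$. Put
\[
\xi_j=\varphi^j(\xi)=p-[\varpi^{p^j}].
\]
These are nonzerodivisors, and $\theta\varphi^{-j}$ identifies $\bA/\xi_j$ with $B$. If $B$ is a $k$-algebra, all $\xi_j$ equal $p$. For $a\neq b$ we have
\begin{equation}\label{twolegs}
(\xi_a,\xi_b)=(p,[\varpi^\rho]),\qquad \rho=p^{\min(a,b)}.
\end{equation}
The image of $\xi_a$ in $\bA/\xi_b=B$ comes from an element of $\cO_C$ dividing $p$.

\begin{definition}
A \emph{chain of type $w$} over $B$ consists of projective $\bA$-modules $\Lambda_i$ of rank two for $i\in I$, injections $\Lambda_{i^+}\to\Lambda_i$ whose cokernels are invertible $\bA/\xi_{w(i)}$-modules, and compatible isomorphisms $\varphi^{f*}\Lambda_i\simeq\Lambda_{i+f}$. For $j=w(i)$ we put
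\[
\cL_j=\varphi^{-j*}(\Lambda_i/\Lambda_{i^+}).
\]
This is an invertible $B$-module that depends only on $\tau_j$.
\end{definition}

Chains are stable under base change. We use two facts from Dieudonn\'e theory.
\begin{itemize}
\item For an abelian scheme $A/B$, the first prismatic cohomology $M$ is a projective $\bA$-module of rank $2\dim A$. It has an injective map $\Phi:\varphi^*M\to M$ with cokernel $\omega_A$, once the Breuil--Kisin twist is trivialized by $\xi$. This is functorial in $A$ and $B$ \cite[\S4.5]{ALB}.
\item If $B$ is perfect, $M$ is the Dieudonn\'e module of $A[p^\infty]$, up to a Frobenius twist. This functor is an anti-equivalence from $p$-divisible groups to finite projective $W(B)$-modules with a map $\Phi$ whose cokernel is killed by $p$ (Gabber; see \cite[\S6]{Lau}).
\end{itemize}

For $x\in\cX(B)$, the map $\Phi$ has components $\varphi^*M_{\sigma^{-1}\tau}\to M_\tau$ with cokernels $\omega_\tau$. If $\tau\notin\Sigma$, then either $\Phi$ or $\Phi/\xi$ is an isomorphism, and we use that isomorphism instead. Composing these maps makes
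\[
\Lambda_i(x)=\varphi^{i*}M_{\tau_i}\qquad(i\in I)
\]
into a chain $\Lambda(x)$ of type $1$, with $\cL_i=x^*\omega_{\tau_i}$.

\begin{lemma}\label{charp}
Let $B$ be a perfect $k$-algebra and $x\in X(B)$.
\begin{enumerate}
\item A chain $\Lambda'$ with a compatible isomorphism $\Lambda'[1/p]\simeq\Lambda(x)[1/p]$ determines, functorially in $B$, a point $x'\in X(B)$ with $\Lambda(x')=\Lambda'$.
\item If $B$ is a field, then $x\in X_{\tau_i}$ if and only if $\Lambda_{i^{++}}(x)=p\Lambda_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reversing the construction of $\Lambda(x)$ gives a Dieudonn\'e module for each $\mathfrak q$ with $I_{\mathfrak p}\neq\emptyset$. It defines a $p$-divisible group with $\cO_{E,\mathfrak q}$-action, quasi-isogenous to $A_x[\mathfrak q^\infty]$ and of the same signature. Take the dual group at $\mathfrak q^c$, and change nothing at the other primes. The resulting quasi-isogeny of $p$-divisible groups defines an abelian scheme. It inherits an $\cO_E$-action, a prime-to-$p$ polarization and a level structure.

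(2) Up to Frobenius twist, the $\tilde\tau_i$-part of de Rham cohomology is $\Lambda_{i^+}/p\Lambda_{i^+}$. The Hodge line is the image of $p\Lambda_i$, and the image of the iterated essential Frobenius is the image of $\Lambda_{i^{++}}$. The partial Hasse invariant vanishes exactly when these lines agree \cite[\S2.5]{Yang}.
\end{proof}

\subsection{The exchange lemma}

Let $B$ be $p$-torsion-free and $\Lambda$ a chain of type $w$. Fix $i$ with $\tau_i\ne\tau_{i^+}$, and put $a=w(i)$, $b=w(i^+)$. Let $\mathcal J\subseteq B=\bA/\xi_b$ be the ideal generated by the matrix entries of $\Lambda_{i^{++}}\to\Lambda_i$. It is finitely generated and commutes with base change.

The ideal $\mathcal J$ contains $p$. Indeed, locally the matrix is a product $\alpha_1\alpha_2$, where $\det\alpha_1$ generates $(\xi_a)$ and the entries of $\alpha_2$ generate the unit ideal. Multiplying by the adjugate of $\alpha_1$ shows that $\xi_a\in\mathcal J$.

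\begin{lemma}\label{exchange}
Suppose that $\mathcal J$ is principal. There is a unique projective module $\Lambda'$ between $\Lambda_{i^{++}}$ and $\Lambda_i$ such that $\Lambda_i/\Lambda'$ is invertible over $\bA/\xi_b$ and $\Lambda'/\Lambda_{i^{++}}$ is invertible over $\bA/\xi_a$.
\end{lemma}

\begin{proof}
Since $\xi_a$ is a nonzerodivisor modulo $\xi_b$, such a module must equal $\{y\in\Lambda_i:\xi_ay\in\Lambda_{i^{++}}\}$. This proves uniqueness.

A generator $z$ of $\mathcal J$ divides $p$, so it is a nonzerodivisor. Modulo $\xi_b$, the map $\Lambda_{i^{++}}\to\Lambda_i$ is $z\beta$, where $\det\beta=0$ and the entries of $\beta$ generate the unit ideal. So $\operatorname{coker}\beta$ is an invertible $\bA/\xi_b$-module. Let $\Lambda'$ be the kernel of $\Lambda_i\to\operatorname{coker}\beta$. It is projective of rank two and contains $\Lambda_{i^{++}}$. The determinant of $\Lambda_{i^{++}}\to\Lambda'$ generates $(\xi_a)$.

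Every maximal ideal of $\bA$ is the preimage of $(p)$ under a map $\bA\to W(\kappa)$, with $\kappa$ a perfect field, that sends $\xi_a$ to $p$. A $2\times2$ matrix over $W(\kappa)$ whose determinant has valuation one has a unit entry. Hence $\Lambda'/\Lambda_{i^{++}}$ is locally cyclic, and so it is invertible over $\bA/\xi_a$.
\end{proof}

Replacing $\Lambda_{i^+}$ by $\Lambda'$, and likewise at all translates, gives a chain of type $ws_i$. We call it the \emph{exchange} of $\Lambda$ at $i$, and denote its line bundles by $\cL'_j$. By uniqueness, the exchange commutes with base change. The maps $\Lambda_{i^+}/\Lambda_{i^{++}}\to\Lambda_i/\Lambda'$ and $\Lambda'/\Lambda_{i^{++}}\to\Lambda_i/\Lambda_{i^+}$ both have cokernel
\[
Q=\Lambda_i/(\Lambda_{i^+}+\Lambda'),
\]
which is killed by $p$, by (\ref{twolegs}). So they induce injections
\begin{equation}\label{inclusions}
\cL_b\hookrightarrow\cL'_b,\qquad \cL'_a\hookrightarrow\cL_a ,
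\end{equation}
with cokernels $\varphi^{-b*}Q$ and $\varphi^{-a*}Q$. The other line bundles do not change.

\subsection{Exchanges over the Shimura variety}

Let $(\cX_\lambda)$ be the tower of finite \'etale Galois covers of the generic fiber obtained by adding full level structure at $p$ and extending $W[1/p]$. By Scholze's theorem \cite[Theorem IV.1.1]{Sch}, its limit is perfectoid. More precisely, some $\cX_\lambda$ has a finite cover by affinoids $U$ such that the $p$-adic completion of $\varinjlim_\mu\cO^+(U_\mu)$ is perfectoid, where $U_\mu$ is the preimage of $U$ in $\cX_\mu$. This property passes to rational subsets.

By a \emph{model} we mean a normal flat projective $W$-scheme $\cY$ over $\cX$ whose generic fiber is some $\cX_\lambda$. Write $\cY_s$ for its reduced special fiber. Let $Y$ be an irreducible component of $\cY_s$. If $G$ is a $\QQ$-divisor supported on $\cY_s$, let $G(Y)$ be its order along $Y$, normalized so that $\operatorname{div}(p)$ has order $1$.

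\begin{proposition}\label{main}
Let $w_0=1$ and $w_{\nu+1}=w_\nu s_{i_\nu}$ for $0\le\nu<r$. There exist a model $\cY$, morphisms $\psi_\nu:\cY_s\to X$ for $0\le\nu\le r$, and effective $\QQ$-Cartier $\QQ$-divisors $G_\nu$ supported on $\cY_s$ for $0\le\nu<r$, with the following properties. The map $\psi_0$ is the structure map. Put $a_\nu=w_\nu(i_\nu)$, $b_\nu=w_\nu(i_\nu^+)$ and $\rho_\nu=p^{\min(a_\nu,b_\nu)}$. For $t\in\QQ^\Sigma$ define
\begin{equation}\label{Pnu}
P_0(t)=\omega^t|_\cY,\qquad P_{\nu+1}(t)=P_\nu(t)-(u_{b_\nu}-u_{a_\nu})G_\nu .
\end{equation}
Then, for every component $Y$ of $\cY_s$:
\begin{enumerate}
\item[(a)] $P_\nu(t)|_{\cY_s}=\psi_\nu^*\,\omega^{t^{w_\nu}}$ in $\Pic(\cY_s)_\QQ$.
\item[(b)] If $\psi_\nu(Y)$ or $\psi_{\nu+1}(Y)$ has dimension $d$, then $\psi_\nu=\psi_{\nu+1}$ on $Y$ and $G_\nu(Y)=0$.
\item[(c)] If $\psi_\nu\ne\psi_{\nu+1}$ on $Y$, then $G_\nu(Y)=\rho_\nu$.
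\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1} (Constructing the chains) For a model $\cY$, let $\cY_\mu$ be its normalization in $\cX_\mu$. An affine open $\operatorname{Spf}B_0$ of the $p$-adic completion of $\cY$ has affine preimages $\operatorname{Spf}B_\mu$. Let $B$ be the $p$-adic completion of $\varinjlim B_\mu$. Call the open \emph{small} if $B$ is perfectoid. By Raynaud's theory of formal models, some model is covered by small opens. This remains true after passing to $\cY_\mu$. It also remains true after a normalized blow-up in the special fiber, because the charts of the blow-up are rational subsets.

Over each small open we have the chain $\Lambda^0$ of the universal abelian scheme. Suppose that compatible chains $\Lambda^\nu$ of type $w_\nu$ have been constructed. Their ideals $\mathcal J$ at $i_\nu$ are compatible, finitely generated, and contain $p$. Since $B/p=\varinjlim B_\mu/p$, they come from an ideal sheaf on some $\cY_\mu$. Replace $\cY$ by the normalized blow-up of this sheaf. Then Lemma \ref{exchange} gives compatible chains $\Lambda^{\nu+1}$ on a basis of small opens. After $r$ steps, all the chains are defined over one model.

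The two injections (\ref{inclusions}) at step $\nu$ define invertible ideals of $B$ containing $p$. A local generator may be changed modulo $p^2$ without changing the ideal. So, after replacing $\cY$ by some $\cY_\mu$, these ideals come from effective Cartier divisors on $\cY$. Call them $\Delta_\nu$, for the index $b_\nu$, and $\Delta'_\nu$, for the index $a_\nu$. Define
\[
G_\nu=\rho_\nu\operatorname{div}(p)-p^{b_\nu}\Delta_\nu .
\]

\medskip\noindent
\textbf{Step 2} (Constructing the maps) The ring $\bar B=(B/p)_{\rm red}=\varinjlim(B_\mu/p)_{\rm red}$ is perfect. Let $\bar\Lambda^\nu$ be the base change of $\Lambda^\nu$ to $\bar B$. All the $\xi_j$ become $p$, so the chains $\bar\Lambda^\nu$ are identified with each other after inverting $p$. By Lemma \ref{charp}(1), each defines a point of $X(\bar B)$. These points glue to a morphism $\varprojlim_\mu(\cY_\mu)_s\to X$, which factors through a finite level. After replacing $\cY$ again, we obtain $\psi_\nu:\cY_s\to X$.

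For $j=w_\nu(i)$, the module $\bar\Lambda^\nu_i/\bar\Lambda^\nu_{i^+}$ is both the $j$-th Frobenius twist of $\cL_j^\nu$ and the $i$-th Frobenius twist of $\psi_\nu^*\omega_{\tau_i}$. Here $\cL_j^\nu$ is a line bundle on $\cY$, since it is $\omega_{\tau_j}$ twisted by divisors from Step 1. These isomorphisms also descend to a finite level. We may therefore assume that
\begin{equation}\label{reduction}
p^{j}\,\cL^\nu_j|_{\cY_s}=p^{i}\,\psi_\nu^*\omega_{\tau_i}\quad\text{in }\Pic(\cY_s)_\QQ .
\end{equation}

\medskip\noindent
\textbf{Step 3} (Computation along a component) Fix $\nu$ and drop it from $i,a,b,\rho$. Extend the valuation of $Y$ to the tower, and then to a complete algebraically closed field $C'$ with residue field $\kappa$. Pull the chains back to $\cO_{C'}$. By (\ref{twolegs}), $Q$ is a finitely presented cyclic module over $\cO_{C'}^\flat/\varpi^\rho$. So $Q=\cO_{C'}^\flat/y$, where $y$ has valuation $\gamma\in[0,\rho]$ and $\varpi$ has valuation $1$. It follows that $\Delta_\nu(Y)=\gamma/p^b$ and $\Delta_\nu'(Y)=\gamma/p^a$. Hence
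\begin{equation}\label{gamma}
p^a\Delta'_\nu=p^b\Delta_\nu,\qquad G_\nu(Y)=\rho-\gamma\ge0 .
\end{equation}
In the rest of this step, a bar denotes base change to $W(\kappa)$.

Suppose that $\psi_\nu(Y)$ or $\psi_{\nu+1}(Y)$ has dimension $d$. The exchange does not alter $\Lambda_i$ or $\Lambda_{i^{++}}$. So in either case Lemma \ref{charp}(2) gives $\bar\Lambda_{i^{++}}\ne p\bar\Lambda_i$. Then $\Lambda_i/\Lambda_{i^{++}}$ is cyclic, and hence isomorphic to $\bA/\xi_a\xi_b$. The submodules corresponding to $\Lambda_{i^+}$ and $\Lambda'$ are generated by $\xi_a$ and $\xi_b$. Thus $\bar\Lambda'=\bar\Lambda_{i^+}$ and $Q=\bA/(\xi_a,\xi_b)$, so $\gamma=\rho$. This proves (b).

Suppose that $\psi_\nu\ne\psi_{\nu+1}$ on $Y$. Then they differ at its generic point, so $\bar\Lambda'\ne\bar\Lambda_{i^+}$. Both have colength one in $\bar\Lambda_i$, so their sum is $\bar\Lambda_i$. By Nakayama's lemma $Q=0$, that is, $\gamma=0$. This proves (c).

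\medskip\noindent
\textbf{Step 4} (Proof of (a)) Consider $\sum_jt_{\tau_j}\cL_j^\nu$, where $j$ runs over $I$ modulo translation. Passing from $\nu$ to $\nu+1$ adds $t_{\tau_b}\Delta_\nu-t_{\tau_a}\Delta'_\nu$. By (\ref{gamma}) this equals $(u_b-u_a)(\rho\operatorname{div}(p)-G_\nu)$. So the sum has the same class as $P_\nu(t)$. By (\ref{reduction}), its restriction to $\cY_s$ is
\[
\sum_i u_{w_\nu(i)}\,p^i\,\psi_\nu^*\omega_{\tau_i}=\psi_\nu^*\,\omega^{t^{w_\nu}}.\qedhere
\]
\end{proof}

Call a component $Y$ \emph{main} if $\dim\psi_0(Y)=d$. By (b), on a main component all the $\psi_\nu$ agree and all the $G_\nu$ have order $0$. On any other component, every $\psi_\nu$ has image of dimension less than $d$. In particular every $\psi_\nu$ is surjective.

\section{Finite Generation and the Alcove Models}\label{S4}

Fix $t\in\ZZ_{>0}^\Sigma$ and a sorting sequence $w_0,\dots,w_r=w$. Apply Proposition \ref{main} and write $P_\nu=P_\nu(t)$. Each $(a_\nu,b_\nu)$ is an inversion, so $P_0-P_r$ is an effective divisor. It has order $0$ along the main components.

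\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Step 1} (Semiampleness) The weight $t^w$ is positive and nef. By Lemma \ref{semiample} and Proposition \ref{main}(a), $P_r$ is semiample on $\cY_s$. It is ample on the generic fiber, so it is nef and $\mathbb E(P_r)\subseteq\cY_s$. By (W), $P_r$ is semiample. Let $\cY\to\cY_t$ be the associated contraction. The scheme $\cY_t$ is normal and has the same generic fiber as $\cY$.

\medskip\noindent
\textbf{Step 2} (The sections do not change) The components of the special fiber of $\cY_t$ correspond to the components $Y$ with $P_r^d\cdot Y>0$. By (a) and (\ref{volume}), these are exactly the main components.

Let $n$ be sufficiently divisible. A section of $nP_0$ may be regarded as a rational section of the line bundle $nP_r$ on $\cY_t$. It is regular on the generic fiber and along the main components. So it is regular in codimension one, and hence everywhere. Since $P_0-P_r$ is effective, we obtain
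\begin{equation}\label{sections}
H^0(\cY,nP_0)=H^0(\cY,nP_r).
\end{equation}
Thus a Veronese subring of the section ring $R'=\bigoplus_nH^0(\cY,nP_0)$ is finitely generated. So $R'$ is finitely generated, and $\Proj R'=\cY_t$.

\medskip\noindent
\textbf{Step 3} (Descent) Let $\Gamma$ be the Galois group of the generic fiber of $\cY$ over that of $\cX$. The ring $R'$ is also the section ring of $\omega^t$ on the normalization of $\cX$ in the generic fiber of $\cY$. So $\Gamma$ acts on $R'$, with invariants $R(t)$. By Noether's theorem, $R(t)$ is finitely generated and $R'$ is finite over it.
\end{proof}

We have also shown that $\Proj R(t)=\cY_t/\Gamma$ is a normal model of the generic fiber of $\cX$, and that its tautological $\QQ$-line bundle pulls back to $P_r$.

\begin{proof}[Proof of Theorem \ref{B}]
Use one sorting sequence, and one $\cY$, for all $t\in\mathfrak a$. Now $\omega^{t^w}$ is ample on $X$. So $\cY\to\cY_t$ contracts exactly the curves contracted by $\psi_r$. Hence $\cY_t$ does not depend on $t$, and neither does $\cX_{\mathfrak a}=\cY_t/\Gamma$.

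(1) The components of the special fiber of $\cY_t$ are the main ones. Their valuations are exactly those extending the valuations of the components of $X$. So $\cX_{\mathfrak a}$ and $\cX$ have the same local rings in codimension one.

The class $\omega^t$ is $\QQ$-Cartier and ample on $\cX_{\mathfrak a}$ for $t\in\mathfrak a$, with pullback $P_r(t)$. These weights span $\QQ^\Sigma$. So every $\omega^t$ is $\QQ$-Cartier with pullback $P_r(t)$. Since $\psi_r$ is surjective, $\omega^t$ is nef on the special fiber of $\cX_{\mathfrak a}$ exactly when $\omega^{t^w}$ is nef on $X$. Taking interiors and using (\ref{alcove}) gives the ample cone.

(2) The map $\psi_r$ is constant on the fibers of $\cY_s\to\cY_t$, so it defines a map $\cY_t(k)\to X(k)$. This map is $\Gamma$-invariant. Indeed, any $k$-point lifts to an $\cO_C$-point, and its image is obtained by performing the exchanges on the chain of the abelian scheme at that $\cO_C$-point.

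So $\psi_r$ is constant on the fibers of the proper surjection $\cY_s\to\cX_{\mathfrak a}\otimes k$. Morphisms of perfect schemes satisfy $v$-descent \cite[\S4]{BS}, so $\psi_r$ descends to
\[
\bar\psi:(\cX_{\mathfrak a}\otimes k)^{\rm perf}\longrightarrow X^{\rm perf}.
\]
This pulls the ample class $\omega^{t^w}$ back to an ample class, so it is the perfection of a finite morphism. It is birational, because $\psi_r=\psi_0$ on the main components and $\cX_{\mathfrak a}$ agrees with $\cX$ in codimension one. The source is reduced and the target is normal, so $\bar\psi$ is an isomorphism.
\end{proof}

\section{Growth of Torsion}\label{S5}

\begin{proof}[Proof of Theorem \ref{C}]
We keep the notation of Section \ref{S4}. We divide all intersection numbers on $\cY$ by the degree of $\cY\to\cX$. There are then numbers $m_Y>0$ such that, for each $\QQ$-divisor $G$ supported on $\cY_s$ and each $\QQ$-line bundle $P$,
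\[
G\cdot P^d=\sum_Ym_Y\,G(Y)\,(P^d\cdot Y).
\]
If $P'=P-G$, put
\[
e(P',P)=-\frac1{d!}\int_0^1G\cdot\big((1-x)P+xP'\big)^d\,dx .
\]
This is the expression $(P'^{\,d+1}-P^{d+1})/(d+1)!$, expanded so that every term contains $G$. In particular $e(P'',P)=e(P'',P')+e(P',P)$, and $e$ is compatible with pullback.

\medskip\noindent
\textbf{Step 1} (One exchange) Fix $\nu$ and drop it from $i,a,b,\rho$. Put $\delta=u_b-u_a$ and
\[
P_x=(1-x)P_\nu+xP_{\nu+1},\qquad N_x=(1-x)\,\omega^{t^{w_\nu}}+x\,\omega^{t^{w_{\nu+1}}}.
\]
Let $Y$ be a component that is not main. If $\psi_\nu=\psi_{\nu+1}$ on $Y$, then $P_x|_Y$ is pulled back from a variety of smaller dimension, so $P_x^d\cdot Y=0$. Otherwise $G_\nu(Y)=\rho$, by Proposition \ref{main}(c). On main components $G_\nu(Y)=0$. Therefore
\[
G_\nu\cdot P_x^d=\rho\Big(\sum_{\text{all }Y}m_Y(P_x^d\cdot Y)-\sum_{Y\text{ main}}m_Y(P_x^d\cdot Y)\Big).
\]
By flatness, the first sum is the intersection number $(\omega^t)^d$ on the generic fiber. On main components $P_x=\psi_0^*N_x$, so the second sum is $N_x^d$ by the projection formula.

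The sequence of $N_x$ has entries $u_a+x\delta$ and $u_b-x\delta$ at $i$ and $i^+$. Away from their translates, it agrees with the sequence of $t^{w_\nu}$. The product of these two entries is $u_au_b+x(1-x)\delta^2$. So (\ref{volume}) gives
\[
G_\nu\cdot P_x^d=-\rho\,d!\,v\Big(\prod_\tau t_\tau\Big)\frac{x(1-x)\,\delta^2}{u_au_b}.
\]
Since $P_{\nu+1}=P_\nu-\delta G_\nu$, we obtain
\[
e(P_{\nu+1},P_\nu)=\frac v6\Big(\prod_\tau t_\tau\Big)\frac{\rho\,\delta^3}{u_au_b}.
\]
Here $a<b$, so $\rho=p^a$. With $\tau=\tau_a$ and $m=b-a$,
\[
\frac{\rho\,\delta^3}{u_au_b}=\frac{(t_{\sigma^{-m}\tau}-p^mt_\tau)^3}{p^{2m}\,t_\tau\,t_{\sigma^{-m}\tau}} .
\]
The sorting sequence uses each inversion once, and the inversions correspond to the nonzero terms of (\ref{formula}). Hence
\begin{equation}\label{energy}
e(P_r,P_0)=c(t).
\end{equation}

\medskip\noindent
\textbf{Step 2} (Riemann--Roch) Let $\cZ$ be the normalization of the graph of the birational map $\cX\dashrightarrow\Proj R(t)$. The map $\cY\to\cX$ factors through $\cZ$. Let $L$ and $L'$ be the pullbacks to $\cZ$ of $\omega^t$ and of the tautological class. Then $L'=L-D$, where $D$ pulls back to $P_0-P_r$. So $D$ is effective and supported on the special fiber.

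Choose $n_0$ sufficiently divisible, and write $n=n_1+n_2$ with $n_0\mid n_1$ and $0\le n_2<n_0$. Applying (\ref{sections}) to powers of a section shows that every section of $nL$ vanishes along $nD$. So in the exact sequence
\[
0\to\cO_\cZ(n_1L'+n_2L)\to\cO_\cZ(nL)\to\cO_{n_1D}(nL)\to0
\]
the first two sheaves have the same global sections.

For a sheaf whose higher cohomology has finite length, write $\chi^+=\sum_{q\ge1}(-1)^{q+1}\len H^q$. The higher direct images under the two projections of $\cZ$ are supported on special fibers, which have dimension $d$. On $\Proj R(t)$, the Leray spectral sequence and Serre vanishing give
\[
\chi^+(\cZ,n_1L'+n_2L)=O(n^d).
\]
On $\cX$, the Leray spectral sequence and the polynomial growth of Euler characteristics give
\[
\chi^+(\cZ,nL)=\chi^+(\cX,\omega^{nt})+O(n^d).
\]
The long exact sequence now shows that
\[
\chi^+(\cX,\omega^{nt})=-\chi\big(\cO_{n_1D}(nL)\big)+O(n^d).
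\]
Filter $\cO_{n_1D}(nL)$ by the sheaves $\cO_{n_0D}(nL-jn_0D)$ for $0\le j<n_1/n_0$. Riemann--Roch on the projective scheme $n_0D$ gives
\[
\chi\big(\cO_{n_1D}(nL)\big)=\frac{n^{d+1}}{d!}\int_0^1D\cdot(L-xD)^d\,dx+O(n^d)=-e(P_r,P_0)\,n^{d+1}+O(n^d).
\]
Together with (\ref{energy}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(1) If $\omega^t$ is nef on $X$, it is semiample on $\cX$ by Lemma \ref{semiample} and (W). Its contraction is an isomorphism on generic fibers. So the Leray spectral sequence and Serre vanishing give the bound $O(n^d)$.

Otherwise there is an inversion, so $c(t)>0$, and Theorem \ref{C} gives the lower bound for the length. The module $H^q(\cX,\omega^{nt})$ is generated by at most $h^q(X,\omega^{nt})=O(n^d)$ elements. So some cyclic summand has length at least a positive constant times $n$.

(2) For large $n$, the class $K_X-n\omega^t$ has negative degree against an ample class on each component of $X$. So $H^2(X,\omega^{nt})=0$ by Serre duality, and $H^2(\cX,\omega^{nt})=0$ by Nakayama's lemma. Only odd $m$ contribute to (\ref{formula}), and the formula follows.
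\end{proof}

\end{document}
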